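\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cut}[1]{\|#1\|_{\infty\to1}}

\title{The exact degree threshold for the continuum limit\\ of the Kuramoto model on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Medvedev proved that the Kuramoto model on sparse $W$-random graphs converges to a nonlocal equation when $W\in L^2$ has bounded in- and out-degrees and the edge density is $n^{-\gamma}$, $\gamma<1/2$. We determine exactly which degree distributions guarantee this limit, assuming only that $W\in L^1$ and that the average degree diverges. For undirected graphs the necessary and sufficient condition is $\int_0^1 ds/\Phi(s)=\infty$, where $\Phi(s)$ is the total degree of the fraction $s$ of vertices with the highest degrees. Exponential tails satisfy it and power laws do not. For directed graphs with unrestricted out-degrees, the exact condition is boundedness of the in-degree. On power-law graphs with sine coupling, we show that the limit fails for some initial data but holds for an open dense set of continuous data.
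\end{abstract}

\section{Introduction}

\subsection{The model}
Let $I=[0,1]$ and $I_{n,i}=(\frac{i-1}n,\frac in]$. Let $P_n$ denote averaging over the cells $I_{n,i}$, or over the cells $I_{n,i}\times I_{n,j}$ for functions on $I^2$. A \emph{kernel} is a nonnegative $W\in L^1(I^2)$. We write $W\phi(x)=\int W(x,y)\phi(y)\,dy$. The in- and out-degree functions of $W$ are
\[
d(x)=\int_I W(x,y)\,dy,\qquad d^*(y)=\int_I W(x,y)\,dx .
\]
Throughout the paper we assume:
\begin{itemize}
\item $0<\alpha_n\le1$ and $n\alpha_n\to\infty$;
\item $f(u,t)$ is continuous, and $L$-Lipschitz in $u$;
\item $D$ is $2\pi$-periodic and $L$-Lipschitz, and $|D|\le1$.
\end{itemize}
We may and do take $L\ge2$.

The random graphs are those of \cite{M}. Put $\bar W_n=P_n(W\wedge\alpha_n^{-1})$, and let $\xi_{ij}$ be a Bernoulli variable whose mean $q_{ij}$ is the value of $\alpha_n\bar W_n$ on $I_{n,i}\times I_{n,j}$. In the directed model the $\xi_{ij}$ are independent. In the undirected model $W$ is symmetric, $\xi_{ij}=\xi_{ji}$, and the $\xi_{ij}$ with $i\le j$ are independent. We treat both models, with any joint law of the graphs for different $n$.

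The Kuramoto model is
\begin{equation}\label{KM}
\dot u_{n,i}=f(u_{n,i},t)+\frac1{n\alpha_n}\sum_{j=1}^n\xi_{ij}D(u_{n,j}-u_{n,i}),\qquad 1\le i\le n .
\end{equation}
Set $u_n(t,x)=u_{n,i}(t)$ for $x\in I_{n,i}$, and $g_n=u_n(0,\cdot)$. The continuum problem is
\begin{equation}\label{CL}
\partial_tu(t,x)=f(u(t,x),t)+\int_IW(x,y)D\big(u(t,y)-u(t,x)\big)\,dy,\qquad u(0,\cdot)=g .
\end{equation}
A \emph{solution} is a measurable $u$ such that, for a.e.\ $x$, the function $u(\cdot,x)$ is $C^1$ on $[0,\infty)$ and satisfies \eqref{CL}. By Gronwall's inequality,
\begin{equation}\label{apriori}
|u(t,x)|+|\partial_tu(t,x)|\le C_T\big(1+|g(x)|+d(x)\big)\qquad(t\le T),
\end{equation}
where $C_T$ depends only on $f$ and $T$. For $g,d\in L^2$, solutions are therefore weak solutions in the sense of \cite{M}. We use the norms
\[
\|v\|_{p,T}=\Big\|\sup_{t\le T}|v(t,\cdot)|\Big\|_{L^p(I)},
\]
which dominate the norms of $C([0,T];L^p)$.

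\subsection{Previous results}
Medvedev \cite[Theorem 3.1]{M} proved that $u_n\to u$ almost surely in $C([0,T];L^2)$ if
\[
W\in L^2,\qquad d,d^*\in L^\infty,\qquad \alpha_n=n^{-\gamma}\text{ with }\gamma<\tfrac12,\qquad g\in L^2,\qquad g_n=P_ng .
\]
Ihara and Yagasaki \cite{IY} extended this to several graphs under the same hypotheses. They also proved well-posedness of \eqref{CL} for $W\in L^2$ and $d\in L^\infty$.

The optimal sparsity condition $n\alpha_n\to\infty$ was reached by Oliveira and Reis \cite{OR}, for interacting diffusions and bounded Lipschitz kernels. Dupuis and Medvedev \cite{DM} proved continuity of the solution in the cut norm for bounded kernels. Lu\c con \cite{L} allows unbounded kernels with $\sup_x\int W(x,y)^2dy<\infty$, under regularity assumptions. Jabin, Poyato and Soler \cite{JPS} treat very general weights with bounded row and column sums. In all of these results the limiting in-degree is bounded.

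Other results for unbounded kernels concern different couplings: linear or degree-normalized coupling \cite{KM,M}, and the monotone $p$-Laplacian \cite{EFE}. Crucianelli and Tangpi \cite{CT} allow $L^2$ kernels with unbounded degrees, but their drift $b(u,\mu)$ must be Lipschitz in $u$ uniformly over all finite measures $\mu$. This excludes $\int\sin(v-u)\,\mu(dv)$. Medvedev and Tang \cite{MT} study the Kuramoto model on power-law graphs, and justify the limit after truncating the kernel. I know of no earlier convergence theorem for \eqref{KM} with general $D$ and unbounded $d$, and of no earlier proof that a degree condition is needed.

\subsection{New results}
The first theorem reduces convergence to uniqueness, for every kernel. Its hypothesis $d\in L^p$ is automatic if $p=1$ or if $W\in L^p$.

\begin{theorem}\label{T1}
Let $W$ be a kernel with $d\in L^p$, where $1\le p<\infty$. Almost surely, the following holds simultaneously for all $f$, $D$, $g\in L^p$ and all initial data $g_n\to g$ in $L^p$. Every subsequence of $(u_n)$ has a further subsequence that converges to a solution of \eqref{CL} in $\|\cdot\|_{p,T}$ for every $T$.

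In particular, \eqref{CL} has a solution. If the solution $u$ is unique, then
\begin{equation}\label{conv}
\|u_n-u\|_{p,T}\to0\qquad\text{for every }T>0 .
\end{equation}
\end{theorem}

For $0\le h\in L^1(I)$ with nonincreasing rearrangement $h^\downarrow$, put $\Phi_h(s)=\int_0^sh^\downarrow$. Call $h$ \emph{Osgood} if
\[
\int_0^1\frac{ds}{\Phi_h(s)}=\infty .
\]
If $\int e^{ch}<\infty$ for some $c>0$, then $\Phi_h(s)\le Cs\log(e/s)$, so $h$ is Osgood. The function $(\log(e/x))^\kappa$, $\kappa>0$, is Osgood exactly when $\kappa\le1$. The power laws $x^{-\beta}$, $0<\beta<1$, are not Osgood.

\begin{theorem}\label{T2}
Let $W$ be a kernel such that
\[
\text{\rm(i) } d\in L^\infty,\qquad\text{or}\qquad\text{\rm(ii) } d+d^*\text{ is Osgood}.
\]
Then \eqref{CL} has a unique solution for all $f$, $D$ and $g\in L^1$. Hence \eqref{conv} holds almost surely whenever $g,d\in L^p$ and $g_n\to g$ in $L^p$.

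In case {\rm(ii)} there is also a rate. Take $g_n=P_ng$ and put
\[
\varepsilon_n=(n\alpha_n)^{-1/2}+\|\bar W_n-W\|_1+\|g_n-g\|_1,\qquad
\mathcal E_n=\E\,\big\|1\wedge|u_n-u|\big\|_{1,T}.
\]
There is $C=C(W,L,T)$ such that either $\mathcal E_n\le C\varepsilon_n$ or $\int_{C\varepsilon_n}^{\mathcal E_n}ds/\Phi_{d+d^*}(s)\le C$. Thus $\mathcal E_n=O(\varepsilon_n)$ if $d+d^*$ is bounded, and $\mathcal E_n=O(\varepsilon_n^\theta)$ for some $\theta>0$ if $d+d^*$ has an exponential moment.
\end{theorem}

Each of the two cases, with $p=2$, contains the main theorem of \cite{M}. The next theorem shows that both conditions are exact. For a nonzero $0\le a\in L^1(I)$, let
\[
W_a(x,y)=a(x)a(y)/\|a\|_1
\]
be the Chung--Lu kernel with degree function $a$. Let $D_0$ be the $2\pi$-periodic Lipschitz function given by
\[
D_0(\theta)=0,\qquad D_0(-\theta)=-\min\big\{1,\dist(\theta,\{0,\pi-1,\pi\})\big\}\qquad(0\le\theta\le\pi).
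\]

\begin{theorem}\label{T3}
Let $a:(0,1]\to[0,\infty)$ be nonincreasing and integrable, and let $f=0$. Consider any one of the following cases.
\begin{enumerate}
\item[\rm(a)] $a$ is not Osgood, $W=W_a$, and $D=D_0$.
\item[\rm(b)] $a$ is not Osgood, $a\in L^p$ for some $p>1$, $W=W_a$, and $D=\sin$.
\item[\rm(c)] $a$ is unbounded, $W$ is the directed kernel with $d=a$ defined in Section~\ref{S5}, and $D=D_0$.
\end{enumerate}
Then, for some $x_0>0$, problem \eqref{CL} with $g=\pi\one_{[0,x_0]}$ has more than one solution. Moreover, for every sequence $(\alpha_n)$ as above there is a measurable $g:I\to\{0,\pi\}$ with the following property. If $g_n=P_ng$, then almost surely $(u_n)$ does not converge in $C([0,T];L^1)$ for any $T>0$.
\end{theorem}

Fix $(\alpha_n)$. Say that $W$ \emph{has a continuum limit} if, for all $f$, $D$, $T$ and $g\in L^1$, the solutions $u_n$ with $g_n=P_ng$ converge almost surely in $C([0,T];L^1)$. Theorems~\ref{T2} and~\ref{T3} give the following characterization.

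\begin{corollary}\label{C4}
Let $a\ge0$ be nonincreasing and integrable.
\begin{enumerate}
\item All symmetric kernels with $d^\downarrow=a$ have a continuum limit if and only if $a$ is Osgood.
\item All kernels with $d^\downarrow=a$ have a continuum limit in the directed model if and only if $a$ is bounded.
\end{enumerate}
\end{corollary}

This is a characterization of degree distributions. Beyond the threshold, particular kernels and data can still have a limit. The last theorem shows this for the classical model with arbitrarily heavy tails. It requires that the vertices of very high degree do not start opposite to the mean field.

\begin{theorem}\label{T5}
Let $W=W_a$ with $0\le a\in L^1$ nonzero, let $D=\sin$, let $f$ depend only on $t$, and let $g\in L^1$. Suppose that $z_0=\|a\|_1^{-1}\int ae^{ig}\ne0$ and that, for some $K,\delta>0$,
\begin{equation}\label{NA}
\dist\big(g(x)-\arg z_0,\,2\pi\Z\big)\le\pi-3\delta\qquad\text{a.e.\ on }\{a>K\}.
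\end{equation}
Then \eqref{CL} has a unique solution.

In particular, let $W=(1-\beta)^2(xy)^{-\beta}$ with $0<\beta<1$, and let $1\le p<1/\beta$. Then \eqref{conv} holds almost surely, with $g_n=P_ng$, for every $g\in C[0,1]$ such that
\begin{equation}\label{generic}
\int_0^1x^{-\beta}e^{i(g(x)-g(0))}\,dx\notin(-\infty,0].
\end{equation}
These $g$ form an open dense subset of $C[0,1]$.
\end{theorem}

This covers the power-law graphs of \cite{M} with the original scaling and without truncating the limiting kernel.

\paragraph{Borrowed ideas.}
The use of the $L^\infty\to L^1$ norm follows \cite{OR}, where it is credited to \cite{GV}; see also \cite{DM}. The first assertion of Lemma~\ref{graph} is a version of a theorem of \cite{BCCZ}. The uniqueness argument in Theorem~\ref{T2}(ii) is Osgood's, used in the spirit of Yudovich \cite{Y}. The half-angle substitution in Section~\ref{S6} is classical; see \cite{WS}.

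\section{The random graph}

Let $A_n=\xi_{ij}/\alpha_n$ on $I_{n,i}\times I_{n,j}$, and let $d_n,d_n^*$ be its degree functions. Then $u_n$ solves \eqref{CL} with kernel $A_n$ and datum $g_n$. Put $\cut U=\sup_{|\phi|\le1}\|U\phi\|_1$, and note that $\cut U\le\|U\|_1$.

\begin{lemma}\label{graph}
Almost surely $\cut{A_n-W}\to0$. If $d\in L^p$ with $1\le p<\infty$, then almost surely the sequence $(d_n^p)$ is uniformly integrable on $I$.
\end{lemma}

\begin{proof}
First, $\|\bar W_n-W\|_1\le\|W\wedge\alpha_n^{-1}-W\|_1+\|P_nW-W\|_1\to0$. Next,
\[
\cut{A_n-\bar W_n}=\frac1{n^2\alpha_n}\max_{\sigma,\tau\in\{\pm1\}^n}\sum_{i,j}(\xi_{ij}-q_{ij})\sigma_i\tau_j .
\]
In the undirected model, group the terms $(i,j)$ and $(j,i)$. In both models each sum then consists of independent centered terms bounded by $2$, with total variance at most $2\sum q_{ij}\le2n^2\alpha_n\|W\|_1$. Bernstein's inequality and a union bound give
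\[
\PP\big(\cut{A_n-\bar W_n}>\epsilon\big)\le4^n\exp\Big(-\frac{\epsilon^2n^2\alpha_n}{4\|W\|_1+2\epsilon}\Big).
\]
This is summable because $n\alpha_n\to\infty$. The Borel--Cantelli lemma proves the first assertion.

For the second, split each row sum into $\sum_{j\ge i}\xi_{ij}$ and $\sum_{j<i}\xi_{ij}$. Let $(X_i)_{i\le n}$ be either of these two families. In both models its members are independent. Since $\E e^{X_i}\le e^{2\E X_i}$, the variables $Y_i=(X_i-2\E X_i)_+$ satisfy $\PP(Y_i>t)\le e^{-t}$. Each of their moments is thus bounded uniformly in $i$ and $n$. The fourth-moment inequality gives
\[
\PP\Big(\frac1n\sum_i(Y_i^p-\E Y_i^p)>1\Big)=O(n^{-2}),
\]
so $n^{-1}\sum_iY_i^p$ is almost surely bounded in $n$. As $\E d_n\le P_nd$, we obtain $d_n\le2P_nd+\rho_n$ with $\|\rho_n\|_p=O(1/(n\alpha_n))$ almost surely. The majorant converges in $L^p$, which proves the claim.
\end{proof}

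\section{Compactness: proof of Theorem~\ref{T1}}

The right side of \eqref{CL} need not be Lipschitz on $L^p$ when $d$ is unbounded. We therefore first obtain convergence of the force fields, and then apply Gronwall's inequality at each point $x$ separately.

\begin{proposition}\label{compact}
Let $A_n$ and $W$ be any kernels with $\cut{A_n-W}\to0$, and let $g_n\to g$ in measure. Let $u_n$ be a solution of \eqref{CL} with kernel $A_n$ and datum $g_n$. Then there are a solution $u$ with kernel $W$ and datum $g$, and a subsequence along which $u_n(\cdot,x)\to u(\cdot,x)$ locally uniformly for a.e.\ $x$.
\end{proposition}

\begin{proof}
Pass to a subsequence with $\sum_n\cut{A_n-W}<\infty$ and $g_n\to g$ a.e. Along it, and along any further subsequence,
\begin{equation}\label{weakstrong}
\phi_n\to\phi\text{ weak-$*$ in }L^\infty\quad\Longrightarrow\quad A_n\phi_n\to W\phi\text{ a.e.}
\end{equation}
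Indeed, $\sum_n\|(A_n-W)\phi_n\|_1<\infty$, and $W\phi_n(x)\to W\phi(x)$ whenever $W(x,\cdot)\in L^1$. In particular, $d_n:=A_n1\to d$ a.e.

By a diagonal argument we may assume that $D(u_n(t,\cdot)-\theta)$ has a weak-$*$ limit $\phi_{t,\theta}$ for all rational $t\ge0$ and $\theta$. Define
\[
b_n(t,\theta,x)=\int A_n(x,y)D(u_n(t,y)-\theta)\,dy .
\]
By \eqref{weakstrong}, for a.e.\ $x$ we have $b_n(t,\theta,x)\to W\phi_{t,\theta}(x)$ at all rational $(t,\theta)$.

Fix an integer $T$. Let $M_n=1+C_T(1+|g_n|+d_n)$, which converges a.e.\ to a finite function $M$. If $t,t'\le T$ and $|t-t'|,|\theta-\theta'|\le1/k$, then \eqref{apriori} gives
\[
|b_n(t,\theta,x)-b_n(t',\theta',x)|\le A_n\big(2\wedge (LM_n/k)\big)(x).
\]
For a.e.\ $x$ and every integer $k\ge1$, the right side tends to $W(2\wedge(LM/k))(x)$ by \eqref{weakstrong}. This limit tends to $0$ as $k\to\infty$, by dominated convergence. Together with periodicity in $\theta$, this shows that for a.e.\ $x$ the functions $b_n(\cdot,\cdot,x)$ are uniformly Cauchy on $[0,T]\times\R$.

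Now $\partial_tu_n=f(u_n,t)+b_n(t,u_n,x)$, and $b_n$ is $Ld_n(x)$-Lipschitz in $\theta$. Hence
\[
\sup_{t\le T}|u_n-u_m|(t,x)\le e^{LT(1+d_n(x))}\Big(|g_n-g_m|(x)+T\sup_{t\le T,\,\theta}|b_n-b_m|(t,\theta,x)\Big).
\]
For a.e.\ $x$ the right side tends to $0$ as $n,m\to\infty$. Let $u$ be the limit of $u_n$. By dominated convergence, $\phi_{t,\theta}=D(u(t,\cdot)-\theta)$. So the limit of $b_n$ equals $\int W(x,y)D(u(t,y)-\theta)\,dy$ at rational $(t,\theta)$, and hence at all $(t,\theta)$ by continuity. Passing to the limit in the integrated equation for $u_n(\cdot,x)$ shows that $u$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Work on the event of Lemma~\ref{graph}, which depends only on the graphs. Apply Proposition~\ref{compact} to a given subsequence. By \eqref{apriori} and Lemma~\ref{graph}, the functions $\sup_{t\le T}|u_n(t,\cdot)|^p$ are uniformly integrable. Vitali's theorem gives convergence in $\|\cdot\|_{p,T}$. If the solution is unique, all subsequential limits agree, and \eqref{conv} follows.
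\end{proof}

\section{Uniqueness and rates: proof of Theorem~\ref{T2}}

Assume $W\ne0$, since the other case is immediate from Gronwall's inequality. Let $u$ solve \eqref{CL}, and let $v$ be a solution with a kernel $A$ and datum $\tilde g$. Write $d_A,d_A^*$ for the degrees of $A$, and put
\[
E(t,x)=1\wedge\sup_{s\le t}|v-u|(s,x),\qquad
r(t,x)=\int(A-W)(x,y)D\big(u(t,y)-u(t,x)\big)\,dy .
\]
Since $|D|\le1$ and $L\ge2$,
\[
\big|D(v(t,y)-v(t,x))-D(u(t,y)-u(t,x))\big|\le L\big(E(t,x)+E(t,y)\big).
\]
Subtracting the two equations gives
\begin{equation}\label{diff}
E(t,x)\le|\tilde g-g|(x)+\int_0^t\big[\,|r|+L(1+d_A)E+L\,AE\,\big](s,x)\,ds
\end{equation}
up to the first time at which $E(\cdot,x)=1$. After that time the left side is constant, so \eqref{diff} holds for all $t$.

\medskip\noindent\emph{Case (i).}
With $A=W$ and $\tilde g=g$ we get $\|E(t)\|_\infty\le L(1+2\|d\|_\infty)\int_0^t\|E(s)\|_\infty\,ds$. Hence $E=0$.

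\medskip\noindent\emph{Case (ii).}
Let $\Phi=\Phi_{d+d^*}$ and $m(t)=\int E(t,x)\,dx$. The function $\Phi$ is nondecreasing and concave, so $s\le\Phi(s)/\Phi(1)$. Since $0\le E\le1$, the bathtub principle gives $\int(d+d^*)E\le\Phi(m)$. Integrating \eqref{diff} in $x$, and using $\int AE=\int d_A^*E$, we find for $t\le T$ that
\begin{equation}\label{osg}
m(t)\le\epsilon+C\int_0^t\Phi(m(s))\,ds .
\end{equation}
Here $C=L(1+1/\Phi(1))$ and
\[
\epsilon=\|\tilde g-g\|_1+\int_0^T\|r(s)\|_1\,ds+LT\big(\|d_A-d\|_1+\|d_A^*-d^*\|_1\big).
\]
The right side $y(t)$ of \eqref{osg} satisfies $y'\le C\Phi(y\wedge1)$ a.e. Therefore, whenever \eqref{osg} holds with $0<\epsilon<m(T)$,
\begin{equation}\label{osg2}
\int_\epsilon^{m(T)}\frac{ds}{\Phi(s)}\le CT .
\end{equation}
If $A=W$ and $\tilde g=g$, then \eqref{osg} holds with every $\epsilon>0$. The Osgood condition forces $m(T)=0$, which proves uniqueness. In both cases, existence and convergence follow from Theorem~\ref{T1}.

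\medskip\noindent\emph{The rate.}
Take $A=A_n$ and $v=u_n$. Let $\phi(x,y)$ be deterministic with $|\phi|\le1$. The entries of one row of $(\xi_{ij})$ are independent. So $\int(A_n-\bar W_n)(x,y)\phi(x,y)\,dy$ has mean zero and variance at most $P_nd(x)/(n\alpha_n)$. Hence
\[
\E\int\Big|\int(A_n-W)\phi\,dy\Big|\,dx\le\Big(\frac{\|W\|_1}{n\alpha_n}\Big)^{1/2}+\|\bar W_n-W\|_1 .
\]
This bounds $\E\|r(s)\|_1$ and $\E\|d_n-d\|_1$. The same argument for columns bounds $\E\|d_n^*-d^*\|_1$. Thus $\E\epsilon\le C'\varepsilon_n$. By Jensen's inequality, $\E m$ satisfies \eqref{osg} with $C'\varepsilon_n$ in place of $\epsilon$. Since $\E m(T)=\mathcal E_n$, \eqref{osg2} gives the stated bound. The two special cases follow from $\Phi(s)\le Cs$ and $\Phi(s)\le Cs\log(e/s)$. \qed

\section{Sharpness: proof of Theorem~\ref{T3}}\label{S5}

We place the vertices of high degree at an unstable equilibrium. An arbitrarily small perturbation quickly dislodges those of highest degree. They dislodge the next group, and so on. We show that the duration of this cascade is bounded independently of the size of the perturbation.

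\subsection{Setup}
In all three cases $a(0+)=\infty$, and the kernel has the form $W(x,y)=a(x)w_x(y)$, where each $w_x$ is a probability density. In cases (a) and (b), $w_x=w:=a/\|a\|_1$. In case (c), choose $1=s_0>s_1>\cdots\to0$ with $a(s_k)\ge2^k$ for $k\ge1$, and define
\[
w_x=\frac34+\frac1{4s_{k+1}}\one_{[0,s_{k+1}]}\qquad\text{for }x\in(s_{k+1},s_k].
\]
Fix a dyadic $x_0>0$ so small that, for every $x$, the integral $\int_0^{2x_0}w_x$ is at most $1/16$ in cases (a) and (b), and at most $3/8$ in case (c). Put $J=(x_0,2x_0]$ and $g_*=\pi\one_{[0,x_0]}$. On $J$, the densities $w_x$ are bounded below by a positive constant independent of $x$.

Call $g$ \emph{seeded} if it is a dyadic step function, equals $g_*$ off $J$, takes values in $\{0,\pi-1,\pi\}$, and equals $\pi-1$ on a set of positive measure. Write $B=\{g=0\}$, so that $B^c\subset[0,2x_0]$. Call a solution with seeded datum \emph{admissible} if $0\le u\le\pi$ and if, when $D=D_0$, also $u=0$ on $B$ and $u\ge\pi-1$ on $B^c$.

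If $g$ is seeded and $n$ is a large power of $2$, then $P_ng=g$ and the solution $u_n$ of \eqref{KM} is admissible, whatever the graph. Indeed, the constraints define a box in $\R^n$, and the Lipschitz vector field does not point outward on any face. For $D=\sin$ this is clear. For $D=D_0$ all velocities are nonpositive, and they vanish at coordinates equal to $0$ or $\pi-1$.

Put $\Delta_T(u)=\sup_{t\le T}\|u(t)-u(0)\|_1$.

\subsection{The cascade}
\begin{lemma}\label{cascade}
For every $T>0$ there is $c_T>0$ such that $\Delta_T(u)\ge c_T$ for every seeded $g$ and every admissible solution $u$ of \eqref{CL} with datum $g$.
\end{lemma}

\begin{proof}
Let $\eta=\pi-u$. Define the nonnegative function
\[
S(t,x)=\begin{cases}\displaystyle\int_{B^c}w_x(y)\,\eta(t,y)\,dy&\text{if }D=D_0,\\[8pt]
\displaystyle\int_Iw(y)\sin\eta(t,y)\,dy&\text{if }D=\sin .\end{cases}
\]

\noindent\emph{Step 1: a differential inequality.}
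We show that we may assume, for a.e.\ $x\le x_0$ and all $t\le T$, that
\begin{equation}\label{growth}
\eta(t,x)\le\tfrac12\quad\Longrightarrow\quad\partial_t\eta(t,x)\ge\tfrac14a(x)\big(\eta(t,x)+S(t,x)\big).
\end{equation}
For $D=D_0$, put $\lambda=\int_{B^c}w_x\le3/8$. If $\eta(x)\le1/2$, then
\[
\partial_t\eta(x)=a(x)\Big[(1-\lambda)\eta(x)+\int_{B^c}w_x(y)\big(\eta(y)-\eta(x)\big)_+dy\Big]\ge a(x)\big[(1-2\lambda)\eta(x)+S\big].
\]
This gives \eqref{growth}. For $D=\sin$ we have $\partial_t\eta=a(S\cos\eta+Q\sin\eta)$, where
\[
Q=\int w\cos u\ge-\frac1{16}+\int_{2x_0}^1w\,(1-|u-g|)\ge\frac78-w(2x_0)\Delta_T(u).
\]
If $w(2x_0)\Delta_T(u)\ge3/8$, we already have a lower bound of the required kind. Otherwise $Q\ge1/2$ on $[0,T]$. Since $\cos\eta\ge1/2$ and $\sin\eta\ge\eta/2$ on $[0,1/2]$, \eqref{growth} follows.

\medskip\noindent\emph{Step 2: amplification.}
By \eqref{growth}, $\eta\wedge\frac12$ is nondecreasing in $t$. For $0<\kappa\le1$ we claim that
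\begin{equation}\label{kick}
a(x)\int_0^tS(\tau,x)\,d\tau\ge4\kappa\quad\Longrightarrow\quad\eta(t',x)\ge\tfrac12\ \text{ whenever }\ t+\frac{4\log(1/\kappa)}{a(x)}\le t'\le T .
\end{equation}
If $\eta(t',x)<1/2$, then \eqref{growth} applies on all of $[0,t']$. It gives first $\eta(t,x)\ge\kappa$, and then $\eta(t',x)\ge\kappa e^{a(x)(t'-t)/4}\ge1$. This contradiction proves \eqref{kick}.

Say that $[0,s]\subset[0,x_0]$ \emph{has fallen by time} $t\le T$ if $\eta(t,x)\ge1/2$ for a.e.\ $x\le s$. The same inequality then holds at all times in $[t,T]$.

\medskip\noindent\emph{Step 3: propagation.}
Let $\Psi=\Phi_a$ in case (a), and $\Psi(s)=s$ in case (b). In these two cases define $s_k$, for large $k$, by $\Psi(s_k)=\exp(-2^k)$. In case (c) the $s_k$ are already defined. We consider only $k$ so large that $s_k\le x_0$ and $a(s_k)\ge1$.

Suppose that $[0,s_{k+1}]$ has fallen by time $t$, and let $x\in(s_{k+1},s_k]$.
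\begin{itemize}
\item In case (a), $S(\cdot,x)\ge\Phi_a(s_{k+1})/(2\|a\|_1)$ on $[t,T]$.
\item In case (c), $S(\cdot,x)\ge1/8$ on $[t,T]$.
\item In case (b), use $|\partial_t\eta(\cdot,y)|\le a(y)$ and $\sin\eta\ge0$. For a.e.\ $y\le s_{k+1}$,
\[
a(y)\int_0^t\sin\eta(\tau,y)\,d\tau\ge\int_0^t\sin\eta\;\partial_\tau\eta\,d\tau=1-\cos\eta(t,y)\ge1-\cos\tfrac12 .
\]
Hence $\int_0^tS\,d\tau\ge(1-\cos\frac12)\,s_{k+1}/\|a\|_1$.
\end{itemize}
Since $a(x)\ge a(s_k)\ge1$, in every case
\[
a(x)\int_0^{t+1/a(s_k)}S(\tau,x)\,d\tau\ge4\kappa_k,
\]
provided $t+1/a(s_k)\le T$. Here $\kappa_k=1/32$ in case (c). In cases (a) and (b), $\kappa_k=c\exp(-2^{k+1})$ with $c\in(0,1]$ depending only on $\|a\|_1$. Put
\[
\delta_k=\frac{1+4\log(1/\kappa_k)}{a(s_k)} .
\]
By \eqref{kick}, $[0,s_k]$ has fallen by time $t+\delta_k$, provided $t+\delta_k\le T$.

\medskip\noindent\emph{Step 4: $\sum\delta_k<\infty$.}
In case (c) this follows from $a(s_k)\ge2^k$. In cases (a) and (b) we have $\delta_k\le C2^k/a(s_k)$. Because $a$ is nonincreasing,
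\[
\frac{2^{k-1}}{a(s_k)}=\frac1{a(s_k)}\int_{s_k}^{s_{k-1}}\frac{\Psi'(s)}{\Psi(s)}\,ds\le\int_{s_k}^{s_{k-1}}\frac{\Psi'(s)}{\Psi(s)\,a(s)}\,ds .
\]
In case (a) the last integrand is $1/\Phi_a(s)$, which is integrable by hypothesis. In case (b) it is $1/(sa(s))$. Let $p'=p/(p-1)$. H\"older's inequality gives, for small $s$,
\[
\Phi_a(s)\le\Phi_a(s^{p'})+s\,a(s^{p'})\le s\|a\|_p+s\,a(s^{p'})\le2s\,a(s^{p'}).
\]
So $1/(sa(s^{p'}))$ is integrable near $0$. By the substitution $s\mapsto s^{p'}$, so is $1/(sa(s))$.

\medskip\noindent\emph{Step 5: starting the cascade.}
Choose $k_0$ with $\sum_{k\ge k_0}\delta_k\le T/2$. This choice does not depend on $g$ or $u$.

The set $\{g=\pi-1\}\subset J$ has positive measure, and $w_x$ is bounded below on $J$. By continuity in time, there are $\sigma>0$ and $t_1\in(0,T/4]$, depending on $u$, such that $S(t,x)\ge\sigma$ for all $x$ and all $t\le t_1$. Since $a(0+)=\infty$, \eqref{kick} shows that $[0,s_k]$ has fallen by time $T/2$ for some $k>k_0$. Applying Step 3 finitely many times, we find that $[0,s_{k_0}]$ has fallen by time $T$. Hence $\Delta_T(u)\ge s_{k_0}/2$.
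\end{proof}

\subsection{Nonuniqueness and divergence}
Let $g$ be seeded and $g_n=P_ng$. Limits of admissible solutions with datum $g$ are admissible. Theorem~\ref{T1} and Lemma~\ref{cascade} therefore show that \eqref{CL} has an admissible solution with datum $g$, and that
\begin{equation}\label{escape}
\liminf_{j\to\infty}\Delta_T(u_{2^j})\ge c_T\qquad\text{almost surely.}
\end{equation}

\noindent\emph{Nonuniqueness.}
Take seeded data converging to $g_*$ in $L^1$, and an admissible solution for each. Apply Proposition~\ref{compact} with all kernels equal to $W$. By bounded convergence, it gives a solution with datum $g_*$ and with $\Delta_T\ge c_T$ for every $T$. Since $D(0)=D(\pm\pi)=0$, the stationary function $u\equiv g_*$ is a second solution.

\medskip\noindent\emph{Divergence.}
Let $X$ be the set of measurable $g:I\to\{0,\pi\}$ that equal $g_*$ off $J$. It is complete in the $L^1$ metric, and its dyadic step functions are dense in it. Fix $T$. For $g\in L^1$ put
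\[
F_n(g)=\E\big[c_T\wedge\Delta_T(u_n)\big],\qquad\text{where }u_n(0)=P_ng .
\]
There are finitely many graphs on $n$ vertices, so $F_n$ is continuous. Hence the sets
\[
U_N=\bigcup_{n\ge N}\{g\in X:F_n(g)<1/N\},\qquad
V_N=\bigcup_{n\ge N}\{g\in X:F_n(g)>c_T-1/N\}
\]
are open in $X$. We show that they are dense.

Let $g\in X$ be a dyadic step function. When $n$ is a large power of $2$, $P_ng=g$ is an equilibrium of \eqref{KM}. So $g\in U_N$.

Next, change $g$ to $\pi-1$ on an arbitrarily short dyadic interval $J'\subset J$. The resulting function $\tilde g$ is seeded. By \eqref{escape}, there is a power of two $n\ge N$ such that $P_n\tilde g=\tilde g$, the interval $J'$ is a union of cells, and $F_n(\tilde g)>c_T-1/N$. Define $g'=g$ off $J'$. In each cell of $J'$, let $g'=\pi$ on a fraction $(\pi-1)/\pi$ of the cell and $g'=0$ on the rest. Then $g'\in X$ and $P_ng'=\tilde g$, so $g'\in V_N$. Also $\|g'-g\|_1\le\pi|J'|$. Thus $V_N$ is dense.

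By Baire's theorem, some $g\in X$ lies in $U_N\cap V_N$ for all $N$ and all $T\in\{1,\frac12,\frac13,\dots\}$. For each such $T$, the variable $c_T\wedge\Delta_T(u_n)$ tends in mean to $0$ along one deterministic subsequence and to $c_T$ along another. Passing to further subsequences, we get almost surely
\[
\liminf_n\Delta_T(u_n)=0<c_T\le\limsup_n\Delta_T(u_n).
\]
Since $\Delta_T$ is continuous on $C([0,T];L^1)$, the sequence $(u_n)$ does not converge in that space. It then cannot converge on any longer time interval either. \qed

\section{Heavy tails with sine coupling: proof of Theorem~\ref{T5}}\label{S6}

Subtracting $\int_0^tf$ from all phases, we may assume $f=0$. Put $w=a/\|a\|_1$. Equation \eqref{CL} becomes
\begin{equation}\label{rankone}
\partial_tu=a\operatorname{Im}(ze^{-iu}),\qquad z(t)=\int w(y)e^{iu(t,y)}\,dy .
\end{equation}
For every solution, $z$ is continuous and $|z|\le1$. We construct one solution whose high-degree vertices stay away from the unstable point. We then show that every other solution equals it.

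\medskip\noindent\emph{Step 1: a solution with $|z|\ge|z_0|$.}
Consider the finite deterministic system \eqref{rankone} with $a,w,g$ replaced by $P_na,P_nw,P_ng$. Its solution $v_n$ and mean field $z_n$ satisfy
\[
\frac d{dt}|z_n|^2=2\int(P_nw)(P_na)\big(\operatorname{Im}(z_ne^{-iv_n})\big)^2\ge0 .
\]
Its kernel is $P_nW$, which tends to $W$ in $L^1$. Proposition~\ref{compact} gives a solution $u$ of \eqref{rankone} with $z_n(t)\to z(t)$ along a subsequence. Hence $|z(t)|\ge|z_0|$ for all $t$. Write $z=|z|e^{i\psi}$ with $\psi$ continuous.

\medskip\noindent\emph{Step 2: a barrier.}
Fix $T$. We may assume $\delta<\pi/4$. Adding a $2\pi\Z$-valued function of $x$ to $g$ adds the same function to every solution. So by \eqref{NA} we may assume $|g-\psi(0)|\le\pi-3\delta$ on $\{a>K\}$.

Choose $\chi\in C^1[0,T]$ with $|\chi-\psi|\le\delta$. Then $|g-\chi(0)|\le\pi-2\delta$ on $\{a>K\}$. If $u-\chi=\pm(\pi-2\delta)$ at some time, then $\pm(u-\psi)\in[\pi-3\delta,\pi-\delta]$. Since $\partial_tu=-a|z|\sin(u-\psi)$, at that time
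\[
\pm\partial_t(u-\chi)\le-a|z_0|\sin\delta+\max|\chi'| .
\]
The right side is negative when $a>K_1$, for a suitable $K_1\ge K$. So for these $x$ the difference $u-\chi$ cannot leave $[-\pi+2\delta,\pi-2\delta]$. Hence
\begin{equation}\label{barrier}
|u(t,x)-\psi(t)|\le\pi-\delta\qquad\text{for all }t\le T\text{ and a.e.\ }x\in\{a>K_1\}.
\end{equation}

\noindent\emph{Step 3: uniqueness.}
Let $\tilde u$ be any solution with the same datum, and let $\tilde z$ be its mean field. Let $t_0$ be the largest time in $[0,T]$ up to which $u$ and $\tilde u$ agree, and suppose $t_0<T$. Subtracting a constant from both solutions, we may assume $\psi(t_0)=0$. Then $z(t_0)=\tilde z(t_0)=:R>0$.

Write $z=Q+iS$ and $\tilde z=\tilde Q+i\tilde S$, and put $M=\cot(\delta/2)\ge1$. For all small $\tau>0$,
\[
Q,\tilde Q\ge\frac{3R}4,\qquad|S|,|\tilde S|\le\frac R{4M}\qquad\text{on }[t_0,t_0+\tau].
\]
We work on this interval, and let $Z$ be the maximum of $|z-\tilde z|$ on it.

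Suppose $a(x)>K_1$, and put $\zeta=\tan(u/2)$ and $\tilde\zeta=\tan(\tilde u/2)$. At time $t_0$ they coincide and lie in $[-M,M]$, by \eqref{barrier}. We have
\[
\partial_t\zeta=a\big(\tfrac12S(1-\zeta^2)-Q\zeta\big),
\]
and likewise for $\tilde\zeta$. These vector fields point strictly inward at $\pm M$, so $\zeta$ and $\tilde\zeta$ stay in $[-M,M]$. Subtracting,
\[
\partial_t(\zeta-\tilde\zeta)=-a\Big[Q+\frac S2(\zeta+\tilde\zeta)\Big](\zeta-\tilde\zeta)
+a\Big[\frac{S-\tilde S}2(1-\tilde\zeta^2)-(Q-\tilde Q)\tilde\zeta\Big].
\]
The first bracket is at least $R/2$. By Cauchy--Schwarz, the second is at most $\frac12(1+\tilde\zeta^2)Z\le M^2Z$ in absolute value. Hence $|\zeta-\tilde\zeta|\le2M^2Z/R$, however large $a(x)$ is. It follows that
\[
|u-\tilde u|\le4M^2Z/R\qquad\text{on }\{a>K_1\}.
\]
For any $K_2\ge K_1$, Gronwall's inequality in \eqref{rankone} gives $|u-\tilde u|\le(e^{K_2\tau}-1)Z$ on $\{a\le K_2\}$. Since $|z-\tilde z|\le\int w|u-\tilde u|$, we obtain
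\[
Z\le\Big(\frac{4M^2}R\int_{\{a>K_2\}}w+e^{K_2\tau}-1\Big)Z .
\]
Choose $K_2$ large and then $\tau$ small, so that the factor is less than $1$. Then $Z=0$, and so $u=\tilde u$ on $[t_0,t_0+\tau]$. This contradicts the choice of $t_0$. As $T$ was arbitrary, the solution is unique.

\medskip\noindent\emph{Step 4: power laws.}
Let $a(x)=(1-\beta)x^{-\beta}$, so that $d=a\in L^p$ for $p<1/\beta$. Condition \eqref{generic} says that $z_0\ne0$ and $g(0)-\arg z_0\notin\pi+2\pi\Z$. The sets $\{a>K\}$ shrink to the point $0$ as $K\to\infty$, so for continuous $g$ this implies \eqref{NA}. Theorem~\ref{T1} now gives \eqref{conv}.

The integral in \eqref{generic} is continuous on $C[0,1]$, so the condition is open. For density, first suppose $z_0=0$. Choose a continuous bump $\phi\ge0$ so narrow that $\int w\phi e^{ig}\ne0$. Then $g+\epsilon\phi$ has nonzero mean field for all small $\epsilon\ne0$. Next suppose $z_0\ne0$ and $g(0)-\arg z_0\in\pi+2\pi\Z$. Adding $\epsilon(1-x/\ell)_+$ to $g$ moves $g(0)$ by $\epsilon$, while the change in $z_0$ tends to $0$ as $\ell\to0$. So for any small $\epsilon>0$, condition \eqref{generic} holds once $\ell$ is small enough. \qed

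\end{document}
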